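# The Amount of Experimentation with Private Payoffs: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Renault, Solan and Vieille study a two-player exponential bandit game in which choices are observed and payoffs are not. Their main theorem states that, at any pure reasonable sequential equilibrium, the number of experiments in the bad state lies between $N^{**}-2$ and $2N^{**}$, where $N^{**}$ is the socially optimal number, and that the factor 2 cannot be lowered. We give a short, self-contained proof. Both bounds come from one recursion for the value of a run of consecutive experiments. Tightness comes from an example in which myopic play is optimal. The example attains the factor 2 exactly, for every discount factor and every $N^{**}\ge1$.

## 1 Introduction

A firm that watches a rival persist with an untested technology cannot tell whether the rival has succeeded or is still trying. Persistence is therefore a signal, and a firm may persist in order to keep its rival experimenting.

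Renault, Solan and Vieille (2025), henceforth RSV, measure this effect in a discrete-time version of the model of Keller, Rady and Cripps (2005). Their main theorem (their Theorem 4) says that pure equilibria fall short of the social optimum by at most two experiments and never exceed twice that optimum, and that the factor 2 is tight. For the bounds, they show that an *encouragement cut-off* $\widehat p$ determines when experimentation stops. For tightness, they study the profile that experiments above $\widehat p$, through a case analysis of deviations and an asymptotic computation.

This paper gives a shorter proof, based on three observations.

* One recursion gives the value of any run of consecutive experiments. It shows that every run is unprofitable below $\widehat p$, and that a suitable run is profitable above $\widehat p$.
* One likelihood-ratio inequality turns a cut-off on beliefs into a bound on the number of experiments, without following beliefs along the play.
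* Tightness needs no analysis of signaling. If a failure is informative enough, beliefs skip the whole range in which strategic considerations matter. Each player then acts myopically and performs the planner's entire number of experiments himself.

The argument also gives RSV's Theorems 1 and 2, which cover mixed equilibria. No result of RSV is used. Section 6 says which ideas are theirs.

Section 2 presents the model, and Section 3 collects elementary bounds. Section 4 derives the recursion. The main theorem is Theorem 3 in Section 5. Full proofs of the theorems are in the Appendix.

## 2 Model

### 2.1 The game

The state $\theta$ is $G$ with probability $p_0\in(0,1)$, and $B$ otherwise. In each period player 1, and then player 2, chooses an arm. The safe arm $S$ pays 0. The risky arm $R$, whose use is called an *experiment*, costs $c>0$. In state $B$ it yields nothing. In state $G$ it yields $m$, a *success*, with probability $\lambda\in(0,1)$, independently across experiments. We assume $g:=\lambda m-c>0$ and write $\mu:=1-\lambda$.

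Both players see all choices, and each sees only his own outcomes. Payoffs are discounted by $\delta\in(0,1)$ per period and normalized by $1-\delta$. A player is *unsuccessful* if he has had no success so far. The total number of experiments is $N_{\rm e}$.

### 2.2 Odds and benchmarks

We represent a belief $p$ on $G$ by the *odds*
$$x:=\frac{gp}{c(1-p)}\in[0,\infty],$$
and write $x_0$ for the prior odds. A failure multiplies the odds by $\mu$. The cut-off $p^*$ of a single player, and the cut-off $p^{**}$ of a planner who discounts each half-period by $\sqrt\delta$, have odds
$$x^*:=\frac{1-\delta}{1-\delta\mu},\qquad x^{**}:=\frac{1-\sqrt\delta}{1-\sqrt\delta\,\mu}.$$
The corresponding numbers of experiments are
$$N^*:=\min\{n\ge0:\ x_0\mu^n<x^*\},\qquad N^{**}:=\min\{n\ge0:\ x_0\mu^n<x^{**}\}.$$

### 2.3 Reasonable sequential equilibria

A *public history* $h$ is a finite sequence of choices, and $n(h)$ is the number of $R$'s in it. We denote by $\sigma(h)$ and $x(h)$ the mixed move and the odds of the player active at $h$, when he is unsuccessful. We also set
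$$y(h):=x_0\mu^{n(h)}.$$
These would be the odds if all experiments along $h$ were known to have failed.

A *sequential equilibrium* (SE) is a strategy profile together with beliefs, such that each player's continuation strategy is optimal at each of his private histories. The beliefs must be consistent, that is, limits of the Bayesian beliefs under completely mixed profiles that converge to the given one (Kreps and Wilson, 1982). Following RSV, an SE is *reasonable* if, for all $h$ and $a\in\{R,S\}$,
$$\text{(R1)}\quad x(hS)=y(hS),\qquad\qquad\text{(R2)}\quad x(hSaR)=y(hSa).$$
Thus choosing $S$ discloses that all one's experiments have failed, and choosing $R$ on the next turn conveys nothing.[^1]

[^1]: The formula printed in RSV's Definition 1 also counts the last experiment of $hSaR$ as a failure. This is a misprint: it is incompatible with Lemma 2 below, and their explanation and the proof of their Lemma 1 use (R2). Our bounds use only (R1).

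## 3 The private case: first bounds

### 3.1 Three elementary facts

Consider an active player with belief $p<1$ and odds $x$. Let $T_\theta\in[0,1]$ be the expected discounted frequency with which he chooses $R$ from now on in state $\theta$. His continuation payoff is $pgT_G-(1-p)cT_B$. Unless stated otherwise, we measure it in units of $(1-p)c$, so that it equals
$$xT_G-T_B.\tag{1}$$

**Lemma 1.** *Whatever the opponent's strategy, an optimal continuation starts with $S$ if $x<1-\delta$, and with $R$ if $x>1/(1-\delta)$.*

**Proof.** By (1), starting with $R$ yields at most $x-(1-\delta)$, while $S$ forever yields 0. Starting with $S$ yields at most $\delta x$, while $R$ forever yields $x-1$. If $x=\infty$, the only optimal continuation is $R$ forever. ∎

In particular, in an SE a successful player always chooses $R$.

**Lemma 2.** *Suppose that beliefs are Bayesian or are limits of Bayesian beliefs, and that $x(h)<\infty$. Conditional on $G$, the unsuccessful player active at $h$ assigns probability $y(h)/x(h)$ to his opponent being unsuccessful. Hence $y(h)\le x(h)$. If $h$ ends with $R$, then $y(h)\le\mu x(h)$.*

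**Proof.** Under any profile, the event "$h$ occurs and all experiments along it fail" is $\mu^{n(h)}$ times as likely in state $G$ as in state $B$, since the players observe the same things in both. This gives the first claim. If $h$ ends with $R$, the outcome of that experiment has not affected any choice, so given $G$ it is a failure with probability $\mu$. Both relations pass to the limit. ∎

**Lemma 3.** *Let $z>0$. Suppose that, on the path of some profile, an unsuccessful player $i$ experiments only at odds of at least $z$. Then his number $N^i$ of experiments satisfies*
$$\mathbf P(N^i>k\mid B)\le x_0\mu^k/z\qquad\text{for all }k\ge0.$$

**Proof.** Let $E$ be the event that $i$ fails $k$ times and then experiments again. Partition $E$ according to his private history when he starts that experiment. His choice depends on $\theta$ only through this history, so each cell $E'$ satisfies $z\,\mathbf P(E'\mid B)\le x_0\mathbf P(E'\mid G)$. Sum over the cells, and use $\mathbf P(E\mid G)\le\mu^k$. ∎

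### 3.2 Comparison with a single player

The next result, RSV's Theorem 1, follows quickly from these facts. It is not needed for the main theorem.

**Theorem 1.** *At any Nash equilibrium, $\mathbf P(N_{\rm e}<\infty\mid B)=1$. If $x_0\mu^n\ne x^*$ for all $n$, then also $\mathbf P(N_{\rm e}\ge N^*\mid B)=1$.*

## 4 The encouragement cut-off

RSV's cut-off $\widehat p$ is the belief with odds
$$\widehat x:=\frac{1-\delta}{A},\qquad\text{where } A:=1-\delta\mu+\lambda\delta^2\mu .$$

### 4.1 A thought experiment

Let player $i$ be active and unsuccessful, with odds $x<\infty$. Suppose that, given $G$, he assigns probability $y/x$ to his opponent $j$ being unsuccessful, where $0<y\le x$.

In a *run of length* $t\in\{0,1,\dots,\infty\}$, the next $t$ moves are $R$, starting with that of $i$. After these moves, a player chooses $R$ if and only if he has had a success or his opponent has chosen $R$ since the run ended. Let $v_t(x,y)$ be the payoff of $i$. By (1),
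$$
\begin{aligned}
v_0(x,y)&=\delta(x-y),\\
v_1(x,y)&=(1-\delta)(x-1)+\delta(x-\mu y),\\
v_{t+2}(x,y)&=(1-\delta)(x-1)+\delta\lambda x+\delta\,v_t(\mu x,\mu^2y).
\end{aligned}
$$
In the first two cases, $i$ chooses $R$ from the next period on exactly when someone has succeeded. In the third, either his first experiment succeeds and he chooses $R$ forever, or it fails and two moves later he faces a run of length $t$. Also $v_\infty=\lim_t v_t$.

Let $\Delta_t:=v_t-v_0$ be the gain from the run. The formulas above give
$$\Delta_1(x,y)=(1-\delta)x+\delta\lambda y-(1-\delta),\tag{2}$$
$$\Delta_2(x,y)=(1-\delta)(1-\delta\mu)\,x+\delta(1-\delta\mu^2)\,y-(1-\delta),\tag{3}$$
$$\Delta_{t+2}(x,y)=\Delta_2(x,y)+\delta\,\Delta_t(\mu x,\mu^2y).\tag{4}$$

**Lemma 4.**

1. *If $x<\widehat x$, then $\Delta_t(x,y)\le Ax-(1-\delta)<0$ for all $1\le t\le\infty$.*
2. *If $y>\widehat x$ and $k$ is the least integer such that $\mu^{2k}y<\widehat x$, then $\Delta_{2k}(x,y)>0$.*

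**Proof.** The coefficients of $x$ and $y$ are positive in both (2) and (3). They sum to $1-\delta\mu\le A$ in (2), and to $A$ in (3). Since $y\le x$,
$$\Delta_1,\ \Delta_2\le Ax-(1-\delta)\qquad\text{and}\qquad\Delta_2\ge Ay-(1-\delta).$$
Part 1 follows from (4) by induction on $t$, and by a limit for $t=\infty$. For part 2, (4) gives
$$\Delta_{2k}(x,y)\ge\sum_{l=0}^{k-1}\delta^l\big(A\mu^{2l}y-(1-\delta)\big).$$
Every term is nonnegative, and the first is positive. ∎

### 4.2 Comparison with the planner

**Lemma 5.** $\mu^2\widehat x<x^{**}<\widehat x$.

**Proof.** We have $x^{**}=(1-\delta)/A'$, where $A':=1-\delta\mu+\lambda\sqrt\delta>A$. Moreover,
$$A-\mu^2A'=\lambda\big[(1-\mu^2\sqrt\delta)+\mu(1-\delta)^2+\mu\delta\lambda\big]>0.\qquad∎$$

## 5 Main results

### 5.1 Statements

The first statement is RSV's Theorem 2. It allows for mixed strategies.

**Theorem 2.** *At any reasonable SE:*

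* *(a) $\sigma(h)=S$ at every history $h$ such that $x(h)<\widehat x$;*
* *(b) if $p_0>p^*$, then $\mathbf P(x_0\mu^{N_{\rm e}}\le\widehat x\mid B)>0$.*

By (R1), $x_0\mu^{N_{\rm e}}$ gives the final odds of both players in state $B$. So (b) says that final beliefs are at most $\widehat p$ with positive probability.

We now state the main theorem.

**Theorem 3.**

* *(a) Let $p_0>p^*$. At any pure reasonable SE, in state $B$,*
$$N^{**}-2\le N_{\rm e}\le 2N^{**}.$$
* *(b) Let $\sqrt\delta+\sqrt{1-\lambda}\le1$. For every integer $K\ge1$, there are a prior $p_0>p^*$ with $N^{**}=K$ and a pure reasonable SE with $N_{\rm e}=2K$ in state $B$.*

This contains RSV's Theorem 4, whose tightness claim is that for each $\alpha<2$, some parameters admit a pure reasonable SE with $N_{\rm e}\ge\alpha N^{**}$. Part (b) reaches $\alpha=2$. It does so for any given $\delta$ if $\lambda$ is large enough, and for any given $\lambda$ if $\delta$ is small enough.

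### 5.2 Proof sketches

For Theorem 2(a), consider an experiment made at nearly the lowest odds at which anyone experiments. It can only start a run, which is unprofitable by Lemma 4(1).

For Theorem 2(b), suppose that play always stops above $\widehat x$. The last player to experiment can then feign a success and create a run of any even length. One such run is profitable by Lemma 4(2).

Theorem 3(a) follows from Theorem 2 and Lemmas 3 and 5. For Theorem 3(b), we choose the prior so that the odds never enter $[1-\delta,1/(1-\delta)]$. Lemma 1 then determines every choice.

## 6 Related literature

The encouragement effect goes back to Bolton and Harris (1999). Rosenberg, Solan and Vieille (2007) and Murto and Välimäki (2011) treat private payoffs when stopping is irreversible. Heidhues, Rady and Strack (2015) allow reversible choices and cheap talk.

The closest work is RSV.[^2] The model, the refinement, the cut-off $\widehat p$, Theorems 1, 2 and 3(a), Lemma 5 and the first half of Lemma 1 are theirs. We also borrow these ideas from their proofs:

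* picking a counterexample with nearly minimal belief, and conditioning on the opponent's stopping time;
* deviating after the last experiment;
* looking at a history after which further experiments are unlikely;
* making successful players tremble much less than unsuccessful ones.

Drawing all randomizations in advance is the device of Kuhn (1953). Lemma 3 is a likelihood-ratio bound of the kind used by Wald (1945).

[^2]: Numbering and comments refer to the arXiv version of December 2025. The abstract of the revised version (Renault, Solan and Vieille, 2026) announces the same results. We have not seen the proofs in that version.

Our argument departs from theirs in three places.

First, recursion (4) replaces their case distinction on which player stops first, and the separate payoff comparisons in each case. Lemma 3 replaces both their proof that experimentation ends and their analysis of beliefs under pure profiles.

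Second, their proof of Theorem 2(b) uses a one-period bluff and takes it that the opponent then discloses his outcome at once. Theorem 2(a) guarantees this only if two more failures bring the odds below $\widehat x$. Our bluff lasts until disclosure is guaranteed.

Third, they derive tightness, with $\delta=1/2$ and $\lambda\to0$, from their Theorem 3. We make no claim about that limit, and we neither use nor reprove that theorem, whose sufficiency part fails as stated. It asserts that the profile that experiments exactly when $x(h)\ge\widehat x$ is a reasonable SE if
$$x_0\mu^{n-1}\ge\frac{1-\delta}{1-\delta+\delta\lambda\mu^n},\qquad\text{where } n:=\min\{k\ge0:x_0\mu^k<\widehat x\}.$$
Take $\delta=\lambda=1/2$ and $x_0=4$. Then $\widehat x=8/13$ and $n=3$, and the condition holds because its left side is 1. At the history $RRRR$ we have $(x,y)=(1,1/4)$. The profile gives player 1 the payoff of a run of length 2, and deviating to $S$ gives him that of a run of length 0. By (3), $\Delta_2(1,1/4)=-1/64$, so the deviation is profitable.

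## Appendix A. Proof of Theorem 1

At a Nash equilibrium, play is optimal at every private history that has positive probability. By Lemma 1, Lemma 3 applies with $z=1-\delta$. Letting $k\to\infty$ gives the first claim.

Suppose now that $\mathbf P(N_{\rm e}<N^*\mid B)>0$. Then some play $hS^\infty$, with $n(h)<N^*$ and $h$ of even length, has positive probability in state $B$. By assumption, $y(h)>x^*$.

Let $F_k$ be the event that play begins with $h(SS)^k$ and player 1 has no success along $h$. These events decrease to an event $F$ of positive probability, on which he never experiments after $h$. In the original units, his continuation payoff given $F_k$ is therefore at most $g(1-\mathbf P(F\mid F_k))$, which tends to 0.

By Lemma 2, his odds given $F_k$ are at least $y(h)$. At belief $p$, experimenting once and continuing only after a success yields $(1-\delta)(p\lambda m-c)+\delta p\lambda g$. This is increasing in $p$ and vanishes at $p^*$, so it is bounded below by a positive constant independent of $k$. The deviation is profitable for large $k$, a contradiction. ∎

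## Appendix B. Proof of Theorem 2

### B.1 Proof of (a)

Let $z$ be the infimum of $x(h)$ over the histories at which $\sigma(h)$ gives positive probability to $R$. By Lemma 1, $z\ge1-\delta>0$. Suppose that $z<\widehat x$. Choose such a history $h$ with
$$x:=x(h)<\min\{\widehat x,\ z/\mu\}.$$
Let $y:=y(h)$, let $i$ be the active player, and let $j$ be his opponent.

*Choosing $S$ secures $v_0(x,y)$.* If $y=x$, then $v_0=0$ and there is nothing to prove. Otherwise $h$ is nonempty and, by (R1), ends with $R$. By (R1) and Lemma 2, $x(hS)=y\le\mu x<z$. So $j$ answers $S$ with $R$ if and only if he has had a success. By repeating that answer forever, $i$ obtains $v_0(x,y)$.

*Choosing $R$ and then following $\sigma$ yields less.* For every history $h'$ that begins with $hR$, draw in advance an independent move with law $\sigma(h')$, to be used if the active player is unsuccessful. Condition on these draws. They determine the sequence of moves after $h$ in the absence of any success.

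At any history that begins with $hR$ and ends with $S$, (R1) gives odds of at most $\mu y<z$, so an unsuccessful player chooses $S$. The sequence is therefore $R^tS^\infty$ for some $1\le t\le\infty$.

Compare actual play with a run of length $t$. In state $B$ they coincide. In state $G$ they coincide until a successful player departs from $R^tS^\infty$, and from then on $i$ always chooses $R$ in the run. So actual play has the same $T_B$ as the run, and no larger $T_G$. By (1) and Lemma 4(1), the payoff of $i$ is at most
$$v_t(x,y)\le v_0(x,y)+Ax-(1-\delta).$$
This bound does not depend on the draws and is less than $v_0(x,y)$. Hence $R$ is not optimal at $h$, a contradiction. ∎

### B.2 Proof of (b)

Suppose that $x_0\mu^{N_{\rm e}}>\widehat x$ almost surely in state $B$. Then $N_{\rm e}$ has a largest possible value $N$ in that state, and $y:=x_0\mu^N>\widehat x$.

We have $N\ge1$. Otherwise player 1 would earn 0, whereas experimenting once and continuing only after a success yields $(1-\delta\mu)x_0-(1-\delta)>0$.

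Hence some history $h=h'RS$ with $n(h)=N$ has positive probability in state $B$. The player $i$ active at $h$ made the last experiment. By the maximality of $N$, unsuccessful players choose $S$ at every history $hS^l$, $l\ge0$. By (R1) and Lemma 2, an unsuccessful $i$ has odds $y$ at $h$ and is sure that his opponent $j$ is unsuccessful. His equilibrium continuation payoff is therefore 0.

*Player $j$ chooses $R$ at every history $h(RR)^lR$, $l\ge0$.* Such a history has probability zero in state $B$. By induction on $l$, it has positive probability in state $G$ with $j$ unsuccessful: it suffices that the $N$-th experiment be the first success and that $j$ keep failing. So $j$ is sure of $G$ there, and chooses $R$.

Let $k$ be the least integer such that $\mu^{2k}y<\widehat x$. Let $i$ deviate at $h$ by choosing $R$ on $k$ consecutive turns. If he has a success, he keeps choosing $R$. If not, he chooses $S$ once and then repeats forever the answer of $j$.

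By (R1), $x(h(RR)^kS)=\mu^{2k}y<\widehat x$. By part (a), this answer is $R$ if and only if $j$ has had a success. Thus $i$ moves exactly as in a run of length $2k$. He earns $v_{2k}(y,y)=\Delta_{2k}(y,y)$, which is positive by Lemma 4(2). This is a contradiction. ∎

## Appendix C. Proof of Theorem 3

### C.1 The bounds

Under a pure profile, play in state $B$ is deterministic. By Theorem 2(a), Lemma 3 applies with $z=\widehat x$. With Lemma 5, it gives for each player $i$
$$\mathbf P(N^i>N^{**}\mid B)\le\frac{x_0\mu^{N^{**}}}{\widehat x}<\frac{x^{**}}{\widehat x}<1 .$$
This probability is therefore 0, and $N_{\rm e}\le2N^{**}$.

By Theorem 2(b) and Lemma 5, $x_0\mu^{N_{\rm e}+2}\le\mu^2\widehat x<x^{**}$. Hence $N^{**}\le N_{\rm e}+2$. ∎

### C.2 Tightness

Let $r:=\sqrt\mu$, so that $r\le1-\sqrt\delta<1-\delta$, and take $x_0:=r^{1-2K}$. Then
$$x_0\mu^k\ge\frac1r>\frac1{1-\delta}\quad\text{for }k<K,\qquad\qquad x_0\mu^k\le r<1-\delta\quad\text{for }k\ge K.\tag{5}$$
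Since $r\le1-\sqrt\delta<x^{**}<1$ and $x^*<1$, we have $N^{**}=K$ and $p_0>p^*$.

**Strategies.** Successful players choose $R$. For unsuccessful players, we define $x(h)$ and $\sigma(h)$ by induction on the length of $h$. Let $u=u(h)$ be the number of moves made by the active player's opponent since that opponent last chose $S$, or since the start if he never did. Call $h$ *convincing* if $\sigma$ prescribed $S$ at one of these $u$ moves other than the first. Set
$$x(h):=\begin{cases}\infty&\text{if $h$ is convincing,}\\ x_0\mu^{n(h)-u}&\text{otherwise,}\end{cases}$$
and let $\sigma(h):=R$ if $x(h)>1$, and $\sigma(h):=S$ otherwise.

The cases $u=0$ and $u=1$ give (R1) and (R2). In state $B$, each player's odds are $x_0\mu^k$ after $k\le K$ periods of joint experimentation, until someone chooses $S$. By (5) and (R1), the play is $(RR)^KS^\infty$. So $N_{\rm e}=2K$.

**Consistency.** Let unsuccessful players deviate from $\sigma$ with probability $\varepsilon$, and successful players with probability $e^{-1/\varepsilon}$. Let $\varepsilon\to0$ along a sequence on which all beliefs converge. We check that the limit odds at $h$ are $x(h)$.

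The probabilities of the active player's own moves cancel in Bayes' rule. State $B$ then has weight at least $(1-p_0)\varepsilon^{|h|}$, where $|h|$ is the length of $h$. The event that the opponent succeeded before his last $S$ has weight at most $e^{-1/\varepsilon}$, which is negligible in comparison. Outside this event, $n(h)-u$ experiments are known to have failed, and only the opponent's last $\max\{u-1,0\}$ moves can depend on a success. The odds are thus
$$x_0\mu^{n(h)-u}\,\frac{\rho_G}{\rho_B}+o(1),$$
where $\rho_\theta$ is the conditional probability of those moves in state $\theta$.

If $h$ is not convincing, $\rho_G$ and $\rho_B$ both tend to 1. If it is, then $\rho_B\to0$, while $\liminf\rho_G\ge\lambda$ because the first of the $u$ experiments may have succeeded. In both cases the limit is $x(h)$.

**Sequential rationality.** Fix a private history of a player, and let his opponent follow $\sigma$. An optimal continuation strategy exists, because strategies form a compact set in the product topology and discounted payoffs are continuous. It remains optimal at every private history that it reaches with positive probability. By consistency, the Bayesian beliefs at those histories are the ones constructed above.

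By (5), the odds there are either below $1-\delta$ or above $1/(1-\delta)$. By Lemma 1, the optimal strategy makes the same choice as $\sigma$ at all these histories. Hence $\sigma$ is optimal, and it is a pure reasonable SE. ∎
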